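\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sq}{^{[2]}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\reg}{reg}

\title[Powers of linear forms]
{Powers of linear forms on general complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a general Artinian complete intersection in characteristic zero,
of any type and in any number of variables. We prove that, for all $i$ and all
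$k\ge 2$, the locus of linear forms $\ell$ for which
$\ell^k:A_i\to A_{i+k}$ is not of maximal rank has the expected codimension.
We deduce restrictions on the Jordan type of every nonzero linear form, and on
the intersections of the higher Hessians of $A$.
\end{abstract}

\maketitle

\section{Introduction}

R.~Stanley \cite{St} and J.~Watanabe \cite{Wa} proved that a monomial Artinian
complete intersection in characteristic zero has the strong Lefschetz property.
So does a general one: each power of a \emph{general} linear form has maximal
rank in each degree. M.~Boij, J.~Migliore, R.~M.~Mir\'o-Roig and U.~Nagel
\cite{BMMN} began the study of the \emph{special} linear forms. They found all
Jordan types of linear forms on a monomial complete intersection. For a general
complete intersection, they conjectured that the linear forms which are not weak
Lefschetz elements form a locus of the expected codimension, and they proved this
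in at most four variables. E.~Marangone \cite{Ma} obtained the analogous result
for multiplication by quadratic forms in three variables. The Jordan types of
complete intersections in two variables were classified by N.~Altafi,
A.~Iarrobino and L.~Khatami \cite{AIK}.

Let $K$ be an algebraically closed field and $P=K[x_1,\dots,x_n]$, with $n\ge2$.
Let $A=P/(F_1,\dots,F_n)$ be a complete intersection of type
$2\le d_1\le\dots\le d_n$. Its socle degree is $e=\sum(d_l-1)$, and we write
$h_i=\dim A_i$. For $i\ge0$ and $k\ge1$ with $i+k\le e$, we set
\[
\sL_{i,k}=\{\,[\ell]\in\PP(P_1)\mid \ell^k:A_i\to A_{i+k}
\text{ is not of maximal rank}\,\}.
\]
The \emph{expected codimension} of this determinantal locus is
$\min\{|h_{i+k}-h_i|+1,\,n\}$, where the empty set is given codimension $n$.
The conjecture of \cite{BMMN} concerns $\sL_{e/2-1,1}=\sL_{e/2,1}$ for even $e$,
which we call the \emph{middle locus}. The strong Lefschetz property involves
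all the other loci as well.

\begin{ques}\label{q}
For a general complete intersection, do the other loci $\sL_{i,k}$ have the
expected codimension?
\end{ques}

We answer this for every type and every number of variables.

\begin{thm}\label{main}
Let $A$ be a general complete intersection of type $(d_1,\dots,d_n)$ in
characteristic zero. Then every $\sL_{i,k}$ other than the middle locus has the
expected codimension. In particular this holds for all $k\ge2$, and for all
$(i,k)$ when $e$ is odd.

If $e>2d_n$, then $\ell^k:A_i\to A_{i+k}$ has maximal rank for \emph{every}
nonzero linear form $\ell$, whenever $k\ge2$ and $2i+k\ne e$.
\end{thm}

As a graded $K[\ell]$-module, $A$ is a direct sum of cyclic modules. We call a
summand occupying the degrees $s,s+1,\dots,t$ a \emph{string} $[s,t]$ of $\ell$.
Thus $\ell$ is a strong Lefschetz element if and only if $s+t=e$ for all its
strings. For $s<e/2$, the locus $\sL_{s,e-2s}$ is the zero set of the $s$-th
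Hessian of $A$ \cite{MW}. We set
\[
\kappa(\ell)=\sum_{0\le s<e/2}\dim\ker(\ell^{e-2s}:A_s\to A_{e-s}).
\]

\begin{thm}\label{jordan}
Let $A$ be as in Theorem~\ref{main}, and assume $e>2d_n$.
\begin{enumerate}
\item[(a)] Every string $[s,t]$ of every nonzero linear form satisfies
$|s+t-e|\le1$, with the possible exception of strings with $s=t=e/2\pm1$.
These occur for at most finitely many $[\ell]$.
\item[(b)] The locus $\{\kappa\ge q\}\subset\PP(P_1)$ has codimension at least
$q$ for $q\le n-1$. If $e$ is odd, then $\kappa(\ell)\le n-1$ for all
$\ell\ne0$.
\end{enumerate}
\end{thm}

In particular, any $q\le n-1$ of the Hessian hypersurfaces meet in pure
codimension $q$. For the middle locus, Theorem~\ref{jordan} gives finiteness
only. We do not decide here when it is empty.

The proof passes through characteristic two. It builds on the anisotropy method
of S.~Papadakis and V.~Petrotou \cite{PP}, in which one differentiates with
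respect to generic coefficients and uses that squares are constants.
K.~Adiprasito, R.~Oba, Papadakis and Petrotou \cite{AOPP} applied this method to
generic complete intersections. For face rings, a weak form of anisotropy for
certain non-generic reductions appears in the work of M.~Larson, I.~Novik and
A.~Stapledon \cite{LNS}. In our problem $\ell$ depends on the $F_l$, possibly
inseparably, and up to $n-1$ of the derivations are lost. Our main task is to
show that anisotropy survives this loss.

In Section~\ref{s2} we state the result needed in characteristic two
(Theorem~\ref{two}), and we introduce the defect, which counts the lost
derivations. In Section~\ref{s3} we show that a product of forms of small defect
cannot annihilate the square of a dual form. Complete intersections of quadrics
need a separate argument there. In Section~\ref{s4} we apply this to strings and
prove Theorems~\ref{main} and~\ref{jordan}.

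\section{Parameter space of pairs}\label{s2}

\subsection{Incidence varieties and their generic points}

Let $\sH\subset P_{d_1}\times\dots\times P_{d_n}$ be the open set of regular
sequences $F=(F_1,\dots,F_n)$. We write $F_{<n}$ for the sequence
$(F_1,\dots,F_{n-1})$, and $X\subset\PP^{n-1}$ for the finite scheme it defines.

\begin{lem}\label{genpos}
For general $F$, in any characteristic, $X$ is reduced and any $n$ of its points
are linearly independent.
\end{lem}

\begin{proof}
Reducedness follows from Bertini's theorem. A minimally dependent set of $s$
distinct points, $3\le s\le n$, imposes $s$ independent conditions on forms of
each degree $\ge2$. It therefore imposes $(n-1)s$ conditions on $F_{<n}$. Such
sets form a family of dimension less than $(n-1)s$.
\end{proof}

\begin{thm}\label{two}
Assume $\operatorname{char}K=2$ and $e>2d_n$. Let
$J\subset(P_1\setminus0)\times\sH$ be an irreducible closed subset which is
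stable under scaling in $P_1$ and dominates $\sH$. Let $\gamma\le n-1$ be its
codimension and $(\ell,F)$ its generic point. Then:
\begin{enumerate}
\item[(a)] if $\ell$ has a string $[s,t]$ with $s+t\le e-2$, then $s=t=e/2-1$
and $\gamma=n-1$;
\item[(b)] at most $\gamma$ strings of $\ell$ satisfy $s+t=e-1$.
\end{enumerate}
\end{thm}

Until the end of \S\ref{s41} we assume $\operatorname{char}K=2$. We fix an
algebraically closed field $\KK$ of infinite transcendence degree over $K$, and
set $R=\KK[x_1,\dots,x_n]$. Generic points are taken with coordinates in $\KK$.
The subfields of $\KK$ that we consider are finitely generated over $K$.

\begin{defn}
Let $E\subset\KK$ be a subfield. Let $\bg$ be a finite sequence of forms in $R$
of prescribed degrees, with $N$ coefficients in all, and let $E(\bg)$ be the
field generated over $E$ by these coefficients. The \emph{defect} of $\bg$ is
\[
\df_E(\bg)=N-\dim_{E(\bg)}\Omega_{E(\bg)/E}\ \ge 0 .
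\]
\end{defn}

\begin{lem}\label{defect}
Put $E'=E(\bg)$.
\begin{enumerate}
\item[(a)] If $g$ lies in a linear subspace of $R_d$ of codimension $c$ defined
over $E'$, then $\df_E(\bg)\le\df_E(\bg,g)-c$.
\item[(b)] Let $V\subset R_{a_1}\times\dots\times R_{a_s}$ be closed and defined
over $E'$, with a component of codimension $\le c$. Then some $\mathbf h\in V$
satisfies $\df_E(\bg,\mathbf h)\le\df_E(\bg)+c$.
\item[(c)] Adjoining to $E$ squares of elements of $E'$ does not change
$\df_E(\bg)$. Adjoining one element of $E'$ raises it by at most $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Adjoining a transcendental element to a field $M\supset E$ raises
$\dim\Omega_{M/E}$ by $1$. Adjoining an algebraic element adds one generator and
one relation, so it raises the dimension by $0$ or $1$. In (a), the field
$E'(g)$ is generated over $E'$ by $\dim R_d-c$ elements. In (b), take a generic
point over $E'$ of a component of largest dimension. Finally, adjoining
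$\lambda\in E'$ to $E$ divides $\Omega_{E'/E}$ by $d\lambda$, which is zero if
$\lambda$ is a square.
\end{proof}

\begin{rem}\label{start}
In Theorem~\ref{two}, let $L=K(\ell,F)$, and let $E=L^2$ be its subfield of
squares. Since $K$ is perfect, $\dim\Omega_{L/E}=\dim J$. Hence
$\df_E(\ell,F)=\gamma$.
\end{rem}

\subsection{Dual forms and their squares}

A \emph{dual form} of degree $D$ is a linear functional $\Theta$ on $R_D$. A
form $g$ acts by $(g\circ\Theta)(h)=\Theta(gh)$, and we say that $g$
\emph{kills} $\Theta$ if $g\circ\Theta=0$. For $\Theta\ne0$, the algebra
$R/\Ann\Theta$ is Gorenstein of socle degree $D$. Its Hilbert function
$h_\Theta$ satisfies $h_\Theta(s)=h_\Theta(D-s)$.

\begin{rem}\label{mac}
By Macaulay's theorem, a Hilbert function which is $\le1$ in some positive
degree is $\le1$ in all higher degrees. Suppose that $h_\Theta(s)=1$ for some
$0<s<D$. Then $h_\Theta(1)=h_\Theta(D-1)=1$, so $\Theta$ is evaluation at a
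point, up to a scalar.
\end{rem}

For a dual form $\Psi$ of degree $\mu$, we define a dual form $\Psi\sq$ of
degree $2\mu+n$. It sends $x^{2\alpha}x_1\cdots x_n$ to $\Psi(x^\alpha)^2$, and
all other monomials to $0$. The map $\Psi\mapsto\Psi\sq$ is additive, and
\[
(v\circ\Psi)\sq=v^2\circ\Psi\sq
\]
for every form $v$. For an ideal $I$, let $I\sq$ be the ideal generated by the
squares of its elements.

\begin{lem}\label{key}
\textnormal{(a)} We have $\Ann(\Psi\sq)=(\Ann\Psi)\sq$.

\textnormal{(b)} If a regular sequence $F_1,\dots,F_n$ and a form $g$ kill
$\Psi$, then $gF_1\cdots F_n$ kills $\Psi\sq$.
\end{lem}

\begin{proof}
Write a form as $f=\sum f_\beta^2x^\beta$, where $x^\beta$ runs over the
squarefree monomials. Then
$\Psi\sq(f\,h^2\,x_1\cdots x_n/x^\beta)=\Psi(f_\beta h)^2$. So $f$ kills
$\Psi\sq$ if and only if each $f_\beta$ kills $\Psi$. This proves (a).

For (b), write $I=(F_1,\dots,F_n)=\Ann\omega$ and $\Psi=a\circ\omega$. Then
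$ga\in I$, so $ga^2F_1\cdots F_n\in I\sq=\Ann(\omega\sq)$.
\end{proof}

\section{Non-existence of relations of small defect}\label{s3}

\subsection{Two lemmas on dual forms}

\begin{lem}\label{tri}
Let $\Theta\ne0$ be a dual form of degree $D\ge d+2$, where $d\ge2$, and put
$c=h_\Theta(d)$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $h_\Theta(1)\le c-1$.
\item[(b)] For $b=1$ or $b=d-1$, the set
$\{(u,w)\in R_1\times R_b\mid uw\circ\Theta=0\}$ has a component of codimension
$\le c-2$.
\item[(c)] There is a scheme $Y\subset\PP^{n-1}$ of length $c$, imposing
independent conditions on linear forms, such that $I_Y$ and $\Ann\Theta$ agree
in degrees $\le D-1$.
\end{enumerate}
If $d=2$ and the quadrics killing $\Theta$ have no common zero, then either
\textnormal{(a)} holds, or \textnormal{(b)} holds with $c-3$ in place of $c-2$.
\end{lem}

\begin{proof}
Assume $h_\Theta(1)\ge c$. Let $G=R/\Ann\Theta$, let $y$ be a general linear
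form, and put $\nu=\dim(G/yG)_d$. The pairs $(y,w)\in R_1\times R_{d-1}$ with
$y$ general and $yw\circ\Theta=0$ form a set of codimension $c-\nu$. So (b)
holds if $\nu\ge2$.

Suppose $(G/yG)_{d+1}=0$. Then $y:G_s\to G_{s+1}$ is surjective for $s\ge d$.
As $h_\Theta(D-1)\ge c$, it is bijective for $s=D-2$, and hence for $s=1$ by
duality. It is then surjective for all $s\ge1$, and bijective for
$1\le s\le D-2$ by duality again. The operators $y^{-1}x_l$ on $G_1$ commute,
because $y^2:G_1\to G_3$ is injective. They make $G_1$ a cyclic module over
$R/(y-1)$ with generator $y$. Its annihilator defines a scheme $Y$ as in (c).

It remains to treat the case $\nu=1$, $(G/yG)_{d+1}\ne0$. By Remark~\ref{mac},
a nonzero functional on $(G/yG)_{d+1}$ is evaluation at a point of $\{y=0\}$.
So the zero set of $(\Ann\Theta)_{d+1}$ has positive dimension. If $d\ge3$, a
general $w\in R_{d-1}$ vanishes at two distinct points of this set. Then
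$w:G_1\to G_d$ has rank $\le c-2$, which gives (b).

If $d=2$, then $y:G_1\to G_2$ has rank $c-1$. Its kernel is nonzero, and is dual
to $(G/yG)_{D-1}$, which has dimension $\le1$. Hence $h_\Theta(1)=c$. For $u$
spanning this kernel, $u\circ\Theta$ is evaluation at a point of $\{y=0\}$.
Thus $R_1\circ\Theta$ contains the evaluations at all points of some curve.
Since $D-1\ge3$, the linear combinations of two of these evaluations form a set
of dimension $\ge4$. Consider the pairs $(u,w)\in R_1\times R_1$ such that
$u\circ\Theta$ is such a combination and $w$ vanishes at the two points. They
form a set of codimension $\le(c-4)+2$, which gives (b).

For the last assertion, (c) is excluded, so $(G/yG)_3\ne0$. If $\nu\le2$, a
nonzero functional $\Theta'$ on $(G/yG)_3$ has
$h_{\Theta'}(1)=h_{\Theta'}(2)\le2$. So either $\Theta'$ is an evaluation, or
the quadrics killing it restrict on some line to multiples of one quadric. In
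both cases they have a common zero, contrary to the hypothesis. Hence $\nu\ge3$.
\end{proof}

For the rest of this section, $F_1,\dots,F_n\in R$ is a regular sequence of type
$(d_1,\dots,d_n)$ satisfying the conclusion of Lemma~\ref{genpos}. We set
\[
\tau_m=\sum_{l=m}^{n-1}(d_l-2)\qquad(1\le m\le n-1).
\]
The ideal of the empty scheme is $R$. Part (b) of the next lemma is a form of
Lazard's bound \cite{La}.

\begin{lem}\label{supp}
Let $\Psi$ be a dual form of degree $\mu$.
\begin{enumerate}
\item[(a)] Suppose that $\Psi$ is killed by an ideal $I$ with $\dim R/I=1$ and
$\reg I\le\rho+1\le\mu$, and by forms $f_1,\dots,f_s$ of degrees $\le\mu-\rho$.
Then $\Psi$ is killed by the saturation of $(I,f_1,\dots,f_s)$.
\item[(b)] Suppose that $\Psi$ is killed by $F_1,\dots,F_{n-1}$ and by a
subspace $U\subset R_1$ of codimension $c$, where $1\le c\le n-1$. If
$\mu>c+\tau_{n-c}$, then $\Psi$ is killed by the ideal of $X\cap V(U)$.
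\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $Z$ be the scheme defined by $I$. The map
$(R/I)_a\to H^0(\mathcal O_Z(a))$ is surjective for $a\ge\rho$ and bijective for
$a>\rho$. So $\Psi$ is a functional on $H^0(\mathcal O_Z(\mu))$ which vanishes
on each $f_l\,H^0(\mathcal O_Z(\mu-\deg f_l))$.

(b) For $l=n-1,\dots,n-c+1$ in turn, add to $F_l$ a general element of
$(F_1,\dots,F_{l-1})_{d_l}$. As $X$ is finite, the resulting $c-1$ forms and $U$
generate a complete intersection ideal $I$ with $\dim R/I=1$. Apply (a) to $I$
and $F_1,\dots,F_{n-c}$, with $\rho=\sum_{l=n-c+1}^{n-1}(d_l-1)$.
\end{proof}

\subsection{Relations and moves}

\begin{defn}
A \emph{relation} consists of a field $E$, linear forms $u_1,\dots,u_q$, forms
$g_1,\dots,g_m$ with $0\le m\le n$, and a dual form $\Psi\ne0$, subject to the
following conditions.
\begin{enumerate}
\item[(i)] $g_l=F_l$ for $l<m$, and $2\le\deg g_m\le d_m$.
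\item[(ii)] $F_1,\dots,F_n$ kill $\Psi$, the dual form $\Psi\sq$ is defined over
$E$, and
\[
u_1\cdots u_q\,g_1\cdots g_m\circ\Psi\sq=0 .
\]
\item[(iii)] The integers
\begin{gather*}
\delta=\df_E(u_1,\dots,u_q,g_1,\dots,g_m),\qquad \sigma=n-q-\delta,\\
j=\deg\Psi\sq-q-\textstyle\sum_l\deg g_l
\end{gather*}
satisfy $\delta\le n-1$, $\sigma\ge0$, $j\ge1$ and $j+\sigma\ge2$.
\end{enumerate}
We also put $\Pi=j+\sigma+\sum_l(\deg g_l-2)-\tau_1$.
\end{defn}

\begin{lem}\label{end}
There is no relation with $m=0$.
\end{lem}

\begin{proof}
If the $u_l$ were linearly dependent, Lemma~\ref{defect}(a) would give
$\delta\ge n-q+1$, contrary to $\sigma\ge0$. So they are independent, and their
product is not in $(x_1,\dots,x_n)\sq$. This contradicts Lemma~\ref{key}(a).
\end{proof}

For a relation with $m\ge1$, we set
\[
d=\deg g_m,\qquad
\Theta=u_1\cdots u_q\,g_1\cdots g_{m-1}\circ\Psi\sq,\qquad c=h_\Theta(d).
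\]
The dual form $\Theta$ has degree $j+d$, and is defined over
$E'=E(u_1,\dots,u_q,g_1,\dots,g_{m-1})$. It is killed by $g_1,\dots,g_m$, and
by the square of every form killing $\Psi$. By Lemma~\ref{defect}(a), the
sequence obtained by deleting $g_m$ has defect $\le\delta-c$. In particular
$c\le\delta$. Lemma~\ref{defect}(b),(c) now provides the following moves, each
of which preserves (i) and (ii). A prime denotes the value after the move.

\smallskip
\emph{Move 0.} If $\Theta=0$, delete $g_m$. Then $j'=j+d$ and
$\sigma'\ge\sigma$.

\emph{Move 1.} If $h_\Theta(1)\le c$, replace $g_m$ by a generic linear form
killing $\Theta$. Then $j'=j+d-1$ and $\sigma'\ge\sigma+c-h_\Theta(1)-1$.

\emph{Move 2.} If Lemma~\ref{tri}(b) holds, replace $g_m$ by a pair $(u,w)$ with
$uw\circ\Theta=0$, chosen so that $\delta'\le\delta-2$. If $\deg w=1$, both are
added to the linear forms; then $j'=j+d-2$ and $\sigma'\ge\sigma$. If
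$\deg w=d-1\ge2$, then $w$ is the new $g_m$; here $j'=j$ and
$\sigma'\ge\sigma+1$.

\emph{Move 3.} Let $v$ be a form of degree $b\in\{1,2\}$, defined over $E'$,
which kills $\Theta$ but not $\Psi$. Delete $g_m$, replace $\Psi$ by
$v\circ\Psi$, and adjoin the coefficients of $v^2$ to $E$. Then
\[
j'=j+d-2b,\quad \delta'\le\delta-c,\quad \sigma'\ge\sigma+c,\quad
\Pi'\ge\Pi+c+2-2b .
\]

Every move lowers $\sum\deg g_l$. Moves 0--2 keep $\Psi$, do not raise $\delta$,
and lower neither $j+\sigma$ nor $\Pi$. They lower $\sigma$ by at most $1$, and
only when they lower $m$.

We call a relation \emph{blocked} if $m\ge1$, $\sigma=0$, and $\Theta$ is
nonzero and satisfies Lemma~\ref{tri}(c).

\begin{lem}\label{block}
Every relation is carried to a blocked relation by a sequence of Moves 0--2.
A blocked relation satisfies $j+d\le2d_n$.
\end{lem}

\begin{proof}
Consider a relation which is not blocked. By Lemma~\ref{end}, $m\ge1$. If
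$\Theta=0$, use Move~0. If $j=1$, then $\sigma\ge1$ and $h_\Theta(1)=c$, and we
use Move~1. Otherwise Lemma~\ref{tri} applies. We use Move~1 in case (a), Move~2
in case (b), and Move~1 in case (c), where $\sigma\ge1$. Each time the result is
a relation, and the process terminates.

If a blocked relation had $j+d-1\ge2d_n$, then all the $F_l^2$ would vanish on
the nonempty scheme $Y$. This is impossible.
\end{proof}

\subsection{Complete intersections with $d_n\ge3$}

\begin{prop}\label{big}
Assume $d_n\ge3$. There is no relation with $g_m=F_m$ and $\deg\Psi>d_n$ such
that either $m=n$, or $m=n-1$ and $j+\sigma\ge d_n$.
\end{prop}

\begin{proof}
Suppose that there is one. It has the following properties.
\begin{enumerate}
\item[(I)] $\Pi\ge d_n$ and $\Pi+\deg\Psi\ge2d_n+1$.
\item[(II)] If $Z\subset X$ and $|Z|\le\delta$, then $I_Z$ does not kill $\Psi$.
\end{enumerate}
The first is immediate. For the second, the points of $Z$ are independent, so
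$\reg I_Z\le2$. If $I_Z$ killed $\Psi$, Lemma~\ref{supp}(a) applied with $F_n$
would give $\Psi=0$.

Moves 0--2 preserve (I) and (II), so we reach a blocked relation with both
properties. It has $m\le n-1$. Indeed, suppose $m=n$. If $g_n=F_n$, then all the
$F_l$ kill $\Theta$, and hence vanish on $Y$. If $g_n$ has been changed, then
only Move~2 has been used, and $\sigma\ge1$. Both are impossible.

Lemma~\ref{block} now gives
\begin{equation}\label{ineq}
\Pi=j+d-2-\tau_m\le2d_n-2-\tau_m .
\end{equation}
Combining this with (I), we obtain
\begin{equation}\label{degs}
j+d\ge d_n+2\ge5,\qquad \deg\Psi\ge3+\tau_m\ge d_{n-1}+1 .
\end{equation}
By the first inequality, any Move~3 yields a relation.

Let $U=(\Ann\Theta)_1=(I_Y)_1$. It has codimension $c$, where
$1\le c\le\delta\le n-1$. Suppose that, for some $u\in U$, the dual form
$u\circ\Psi$ is killed by no $I_Z$ with $Z\subset X$ and $|Z|\le\delta-c$. This
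is an open condition on $u$, so we may take $u$ defined over $E'$. Move~3 with
$v=u$ preserves (I) and (II), and we continue to the next blocked relation.

This can happen only finitely often, so we may assume that there is no such $u$.
Since $X$ has finitely many subsets, there is one $Z\subset X$ with
$|Z|\le\delta-c$ such that $UI_Z$ kills $\Psi$. Put $W=Z\cup(X\cap V(U))$. By
Lemma~\ref{genpos} we have $|W|\le\delta$. Thus
\begin{equation}\label{W}
UI_W\text{ kills }\Psi,\qquad I_W\text{ does not kill }\Psi .
\end{equation}
We claim that some Move~3 achieves
\begin{equation}\label{goal}
\Pi'\ge2d_n-1-\tau_{n-c}.
\end{equation}

\emph{Case 1: $U$ kills $\Psi$.} By Lemma~\ref{supp}(b) and \eqref{W}, we have
$\deg\Psi\le c+\tau_{n-c}$. The ideal $I_Y$ has regularity $\le2$, and
$Y\cap X\subset W$. By Lemma~\ref{supp}(a), \eqref{degs} and \eqref{W}, it does
not kill $\Psi$. So there is a quadric $v\in(I_Y)_2=(\Ann\Theta)_2$, defined
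over $E'$, with $v\circ\Psi\ne0$. Move~3 gives $\Pi'\ge\Pi+c-2$, and
\eqref{goal} follows from (I).

\emph{Case 2: $U$ does not kill $\Psi$.} Move~3 with a suitable $v\in U$ gives
$\Pi'\ge\Pi+c$. By (I), it suffices to show that $\deg\Psi\le c+\tau_{n-c}+2$.
Suppose the contrary. Note that $W\ne\emptyset$ and $\reg I_W\le2$. We use the
inequality $\reg(II')\le\reg I+\reg I'$, which holds when $\dim R/I\le1$
\cite{CH}.

If $c=1$, then $\reg(UI_W)\le3$ and $\deg\Psi\ge d_{n-1}+2$. If $c\ge2$, apply
Lemma~\ref{supp}(b) to $v\circ\Psi$ for each quadric $v\in I_W$. It shows that
$I_W^2$ kills $\Psi$; here $\reg I_W^2\le4$ and $\deg\Psi\ge d_{n-1}+3$. In
either case we apply Lemma~\ref{supp}(a) with $F_1,\dots,F_{n-1}$. Since $X$ is
reduced, we find that $I_W$ kills $\Psi$. This contradicts \eqref{W}, and the
claim is proved.

After this move we have $m\le n-2$ and $\sigma\ge c$. By Lemma~\ref{block},
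Moves 0--2 lead to one more blocked relation. As $\sigma$ has dropped to $0$,
this relation has $m\le n-2-c$, so $\tau_m\ge\tau_{n-c}$. It satisfies
\eqref{ineq}, which uses only Lemma~\ref{block}. Since $\Pi$ has not decreased,
this contradicts \eqref{goal}.
\end{proof}

\subsection{Complete intersections of quadrics}

\begin{prop}\label{quad}
Assume $d_n=2$.
\begin{enumerate}
\item[(a)] There is no relation with $j+\sigma\ge3$.
\item[(b)] There is no relation with $j=2$ for which the quadrics killing
$\Theta$ have no common zero.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{block}, a blocked relation has $j+\sigma=j\le2$. Moves 0--2 do not
lower $j+\sigma$, so (a) follows. In (b), if $\Theta=0$ we use Move~0. Otherwise
the last assertion of Lemma~\ref{tri} gives a Move~1 or a Move~2 which raises
$j+\sigma$ and does not lower $\sigma$. In each case we contradict (a).
\end{proof}

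The following consequence holds for all types.

\begin{cor}\label{use}
There is no relation with $m=n-1$, $g_m=F_m$ and $\deg\Psi>d_n$ which satisfies
one of the following conditions.
\begin{enumerate}
\item[(a)] $j+\sigma>d_n$.
\item[(b)] $q=1$ and $j=d_n$; and, if $d_n=2$ and $u_1$ kills $\Psi$, then some
linear form killing $\Psi$ vanishes nowhere on $X$.
\end{enumerate}
\end{cor}

\begin{proof}
By Propositions~\ref{big} and~\ref{quad}(a), only (b) with $d_n=2$ needs proof.
If $u_1$ kills $\Psi$, then $\Theta$ is killed by $F_1,\dots,F_{n-1}$ and by the
square of a linear form with no zero on $X$. So Proposition~\ref{quad}(b)
applies.

Suppose $u_1\circ\Psi\ne0$. Adjoin the coefficients of $u_1^2$ to $E$, which
does not change $\delta$. The dual form $F_1\cdots F_{n-1}\circ\Psi\sq$ is
nonzero by (a), and it is killed by $u_1$. Hence $\df_E(F_{<n})\le n-2$ by
Lemma~\ref{defect}(a). Then $F_1\cdots F_{n-1}\circ(u_1\circ\Psi)\sq=0$ is a
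relation with $j=1$ and $\sigma\ge2$, contrary to Proposition~\ref{quad}(a).
\end{proof}

\section{Strings of linear forms}\label{s4}

\subsection{Characteristic two}\label{s41}

\begin{proof}[Proof of Theorem~\ref{two}]
Take $L$ and $E$ as in Remark~\ref{start}, so that $\df_E(\ell,F)=\gamma$. Since
$J$ dominates $\sH$, Lemma~\ref{genpos} holds for $F$.

When $d_n=2$, we may transform $F$ by a general matrix in $GL_n(K)$. This changes
neither the ideal, nor the defect, nor the genericity of $F$. It allows us to
assume that a given nonzero linear form in $R$ vanishes nowhere on $X$. We
always assume this for $\ell$.

Write $(F_1,\dots,F_n)=\Ann\omega$ with $\omega$ defined over $L$, and decompose
the quotient algebra into strings over $L$. Let $a$ generate a string $[s,t]$.
Write its length as $t-s+1=2b+\epsilon$ with $\epsilon\in\{0,1\}$, and put
\[
\Psi=\ell^ba\circ\omega\ne0,\qquad j=e-1-s-t .
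\]
Then $\deg\Psi=(e+j+\epsilon)/2$, and $\Psi\sq$ is defined over $E$.
Lemma~\ref{key}(b), applied to $a\circ\omega$ and $g=\ell^{2b+\epsilon}$, gives
\begin{equation}\label{rel}
\ell^\epsilon F_1\cdots F_n\circ\Psi\sq=0 ,
\end{equation}
an equation between dual forms of degree $j$. If $j\ge0$, then $\deg\Psi>d_n$,
because $e>2d_n$.

\smallskip
(a) Here $j\ge1$. We distinguish four cases.

\emph{Case 1: $j\ge2$.} Then \eqref{rel} is a relation with $m=n$, and all the
$F_l$ kill its $\Theta$. This contradicts Proposition~\ref{big} or
Proposition~\ref{quad}.

\emph{Case 2: $j=1$ and $\epsilon=0$.} When $d_n=2$ and $(\Ann\Psi)_1\ne0$, we
arrange that an element of $(\Ann\Psi)_1$ vanishes nowhere on $X$. Now
\eqref{rel} is a relation with $\sigma\ge1$. Move~0 or Move~1 turns it into a
relation excluded by Corollary~\ref{use}.

\emph{Case 3: $j=1$, $\epsilon=1$ and $b\ge1$.} Then $\ell\circ\Psi\ne0$ and
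$\deg\Psi=e/2+1\ge d_n+2$. For a linear form $y$, consider the dual form
$\Theta_y=yF_1\cdots F_{n-1}\circ\Psi\sq$ of degree $d_n+1$. We observe:
\begin{equation}\label{obs}
\text{if }\df_E(y,F_{<n})\le n-1\text{ and }F_n\circ\Theta_y=0,
\text{ then }h_{\Theta_y}(1)\ge2 .
\end{equation}
Indeed, $\Theta_y\ne0$ by Corollary~\ref{use}(a). It is not an evaluation,
because all the $F_l$ kill it.

Put $c=h_{\Theta_\ell}(1)=h_{\Theta_\ell}(d_n)$ and $U=(\Ann\Theta_\ell)_1$. By
\eqref{rel}, \eqref{obs} and Lemma~\ref{defect}(a), we have $c\ge2$ and
$\df_E(\ell,F_{<n})\le n-1-c$. If $U$ does not kill $\Psi$, choose $u\in U$
defined over $L$ with $u\circ\Psi\ne0$. Then
\[
\ell F_1\cdots F_{n-1}\circ(u\circ\Psi)\sq=0
\]
is a relation with $j=d_n-1$ and $\sigma\ge2$. This contradicts
Corollary~\ref{use}(a).

So $U$ kills $\Psi$. By Lemma~\ref{defect}(b), there is $u\in U$ with
$\df_E(\ell,u,F_{<n})\le n-1$. Since $u$ kills $\Psi$, Lemma~\ref{key}(b) gives
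$F_n\circ\Theta_u=0$. Hence $h_{\Theta_u}(1)\ge2$ by \eqref{obs}. Moreover
$\ell\circ\Theta_u=u\circ\Theta_\ell=0$, so Lemma~\ref{defect}(a) gives
$\df_E(u,F_{<n})\le n-3$. Then
\[
uF_1\cdots F_{n-1}\circ(\ell\circ\Psi)\sq=0
\]
is a relation with $j=d_n-1$ and $\sigma\ge2$. Again this contradicts
Corollary~\ref{use}(a).

\emph{Case 4: $j=1$, $\epsilon=1$ and $b=0$.} This means $s=t=e/2-1$. Suppose
$\gamma\le n-2$. Then \eqref{rel} is a relation with $m=n$ and $\sigma\ge1$,
which is impossible for $d_n\ge3$ by Proposition~\ref{big}. For $d_n=2$, Move~0
would give a relation with $j=3$. Move~1 would give a relation with $j=2$ whose
$\Theta$ is killed by $F_1,\dots,F_{n-1}$ and $\ell^2$. Both contradict
Proposition~\ref{quad}. Hence $\gamma=n-1$.

\smallskip
(b) Suppose that $\gamma+1$ strings have $j=0$. They all have
$\epsilon\equiv e\pmod2$, and they give linearly independent dual forms
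$\Psi_0,\dots,\Psi_\gamma$ of the same degree. The dual forms
\[
\Theta_\alpha=\ell^\epsilon F_1\cdots F_{n-1}\circ\Psi_\alpha\sq
\]
have degree $d_n$, are defined over $E'=E(\ell,F_{<n})$, and vanish on $F_n$.
Let $c$ be the dimension of their span. By Lemma~\ref{defect}(a), we have
$\df_E(\ell,F_{<n})\le\gamma-c$, so $c\le\gamma$. After renumbering,
\[
\Theta_0+\lambda_1\Theta_1+\dots+\lambda_c\Theta_c=0,
\qquad\lambda_\alpha\in E'.
\]
Adjoin the $\lambda_\alpha$ to $E$. By Lemma~\ref{defect}(c), we still have
$\df_E(\ell,F_{<n})\le\gamma\le n-1$. Put
$\Psi=\Psi_0+\sum\sqrt{\lambda_\alpha}\,\Psi_\alpha\ne0$. Then
$\ell^\epsilon F_1\cdots F_{n-1}\circ\Psi\sq=0$ is a relation with $j=d_n$ and
$\sigma\ge1-\epsilon$. This contradicts Corollary~\ref{use}(a) if $\epsilon=0$,
and Corollary~\ref{use}(b) if $\epsilon=1$.
\end{proof}

\subsection{One equation of large degree}

From now on $\operatorname{char}K=0$. When $e\le2d_n$, a parameter count on $X$
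is enough. Put $e'=e-d_n+1$ and $N=|X|$.

\begin{lem}\label{large}
Let $F$ be general, and assume $e\le2d_n$. Let $0\le i\le(e-3)/2$ and
$k=e-2i-1$. If $i\le e'-2$, then $\sL_{i,k}$ is empty. If $i=e'-1$, then every
member of $\sL_{i,k}$ vanishes at two points of $X$.
\end{lem}

\begin{proof}
Let $S=P/(F_{<n})$. We fix vectors representing the points of $X$, and regard
each $S_a$ as a space of functions on $X$. We recall three standard facts; see
\cite{EGH} for the first two and \cite[III, \S1]{ACGH} for the third.
\begin{itemize}
\item We have $\dim S_a+\dim S_{e'-1-a}=N$. The first difference of the Hilbert
function of $S$ is symmetric and unimodal, so it is $\ge n-1$ in the degrees
$1,\dots,e'-1$.
\item The subspace $S_{e'-1}\subset K^N$ is defined by one equation
$\sum_p c_pf(p)=0$, in which all $c_p\ne0$ (Cayley--Bacharach).
\item Every $\Gamma\subset X$ imposes $\min\{|\Gamma|,\dim S_a\}$ conditions on
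$S_a$ (uniform position).
\end{itemize}
Since $i<d_n$, a point $[\ell]$ lies in $\sL_{i,k}$ if and only if
\[
\ell^ka=F_n\,g\quad\text{in }S,\qquad\text{for some }0\ne a\in S_i,\
g\in S_{e'-2-i}.
\]
If $g=0$, then $a$ is supported on $X\cap V(\ell)$, which is a set of
independent points. By Cayley--Bacharach, no nonzero form of degree $\le e'-1$
is supported at one point. For $i=e'-1$ we necessarily have $g=0$, and the
assertion follows. For $i\le e'-2$, we could multiply $a$ by a linear form so as
to leave a single point in its support. Hence $g\ne0$ in that case.

Assume $i\le e'-2$ and fix $X$. Since $F_n$ has no zero on $X$, the functions
$g$ and $\ell a$ have the same zero set $\Gamma$. For fixed $\Gamma$, the
triples $(\ell,a,g)$ form a family of dimension at most
\[
n+\dim S_i+(N-\dim S_{i+1}-|\Gamma|)\le N+1-|\Gamma| .
\]
If $\Gamma\ne\emptyset$, the bound drops by one, because $\ell a$ vanishes on
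$\Gamma$. Outside $\Gamma$ we have $F_n=\ell^ka/g$, and this quotient is
unchanged by a two-dimensional group of scalings. So the functions $F_n|_X$
which occur form a set of dimension $\le N-2$ if $\Gamma\ne\emptyset$, and
$\le N-1$ if $\Gamma=\emptyset$.

If $d_n\ge e'$, then $\dim S_{d_n}=N$, and we are done. Otherwise $d_n=e'-1$ and
$\dim S_{d_n}=N-1$. In that case the triples with $\Gamma=\emptyset$, which form
an irreducible family, must also satisfy
$\sum_pc_p\ell(p)^ka(p)/g(p)=0$. This equation is nontrivial, since
$\deg g\ge1$ and the functionals $g\mapsto g(p)$ are pairwise non-proportional.
Hence the bound $N-2$ holds for $\Gamma=\emptyset$ as well.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{jordan}]
The map $\ell^k:A_i\to A_{i+k}$ has a kernel if and only if some string
satisfies $s\le i\le t<i+k$. By duality, the strings are symmetric under
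$[s,t]\mapsto[e-t,e-s]$. So (a) is equivalent to the following two statements:
\begin{equation}\label{empty}
\sL_{i,e-2i-1}=\emptyset\quad\text{for }0\le i\le(e-3)/2,
\end{equation}
and the middle locus is finite when $e$ is even. Moreover, if $\ell$ has no
string with $s+t\le e-2$, then $\kappa(\ell)$ is the number of its strings with
$s+t=e-1$.

Each of the loci in question is the fibre of a closed subset of
$\PP(P_1)\times\sH$. Apply Theorem~\ref{two} to the cones over the components
which dominate $\sH$. This proves (a) and (b) for general $F$ in characteristic
two.

These closed subsets are given by rank conditions defined over $\mathbb Z$, and
they are proper over the scheme $\sH_{\mathbb Z}$ of regular sequences. The
assertions are upper bounds for the dimensions of their fibres. They therefore
hold on an open subset of $\sH_{\mathbb Z}$, which we have shown to be nonempty.
As $\sH_{\mathbb Z}$ is open in an affine space over $\mathbb Z$, they hold for
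general $F$ in characteristic zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By duality we may assume $2i+k\le e$. Then $h_i\le h_{i+k}$. If $h_i=h_{i+k}$,
the locus $\sL_{i,k}$ is defined by a determinant of positive degree, which is
nonzero by \cite{St,Wa}. So it is a hypersurface, as expected. This covers the
case $2i+k=e$.

Now let $2i+k<e$. Since the middle locus is excluded, we have $i\le(e-3)/2$, and
\[
\sL_{i,k}\subset\sL_{i,e-2i-1}.
\]
The codimension of $\sL_{i,k}$ never exceeds the expected one, by the height
bound for ideals of maximal minors. So it suffices to bound it from below.

If $e>2d_n$, the locus is empty by \eqref{empty}. This also proves the last
assertion of the theorem. Let $e\le2d_n$, so that $i+1<d_n$ and
$h_{i+1}\le h_{i+k}\le N$. If $i\le e'-2$, the locus is empty by
Lemma~\ref{large}. If $i=e'-1$, then $h_i=N-1$ and $h_{i+k}=N$, and the locus
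has codimension $\ge2$ by the same lemma. If $i\ge e'$, then $h_i=h_{i+k}=N$,
which is the case treated first.
\end{proof}

\end{document}
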